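\documentclass[11pt,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\SL}{\mathsf{SL}^1}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\PRE}{\mathsf{PRE}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXP}[1]{{#1}\text{-}\mathsf{EXPTIME}}
\newcommand{\NEXP}[1]{{#1}\text{-}\mathsf{NEXPTIME}}
\newcommand{\wand}{\mathrel{-\mkern-6mu*}}
\newcommand{\pto}{\hookrightarrow}
\newcommand{\alloc}{\mathsf{alloc}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Succ}{\mathsf{Succ}}
\newcommand{\Main}{\mathsf{Main}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\Init}{\mathsf{Init}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{The Complexity of All Prefix Classes of\\ Separation Logic with One Selector}
\author{Claude}
\date{Autonomous unpublished manuscript}
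\institute{}
\maketitle

\begin{abstract}
Echenim, Iosif and Peltier proved that prenex Separation Logic with one
selector is decidable but not elementary, and asked how its complexity depends
on quantifier alternation. We show that, for every $k\geq2$, satisfiability of
the $\Pi_k$ and $\Sigma_{k+1}$ fragments is $\NEXP{k}$-complete. More generally,
we determine the complexity of every standard prefix class, with program
variables allowed and each quantifier block either bounded or unbounded. Every
such class is complete for $\PSPACE$, for $\EXP{t}$ or for $\NEXP{t}$, with
$t\geq2$, and a single scan of the prefix tells which. The classification is the
same for finite and for infinite universes.
\end{abstract}

\section{Introduction}

Separation Logic \cite{IO01,Rey02} is an assertion language for programs that
manipulate pointers. It extends first-order logic with the separating
conjunction $*$, which splits the heap, and the magic wand $\wand$, which extends
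it. In the logic $\SL$ each memory cell holds one pointer, as in a singly linked
list. Verification conditions for list programs can often be put in prenex form,
with a short quantifier pattern. It is therefore natural to ask what each pattern
costs.

Satisfiability is undecidable for full $\SL$ \cite{BDL12}. It is
$\PSPACE$-complete without quantifiers \cite{CYO01} and with one quantified
variable \cite{DGLM14}. The work closest to ours is that of Echenim, Iosif and
Peltier \cite{EIP}. They proved that the prenex fragment is decidable and not
elementary, and that its $\exists^*\forall^*$ part is $\PSPACE$-complete. They
left open the classification by alternation depth, and we know of no later
solution. A hierarchy of $\NEXP{k}$-complete problems is known for a different
logic, the separated fragment of first-order logic \cite{Voi17}.

We prove the following, for both finite and infinite satisfiability.
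\begin{enumerate}
\item For $k\geq2$, the fragments $\Pi_k$ and $\Sigma_{k+1}$ are
  $\NEXP{k}$-complete (Corollary~\ref{cor:alt}). This solves the problem of
  \cite{EIP}.
\item Every prefix class described by a word over
  $\{\exists,\forall,\exists^*,\forall^*\}$ is complete for $\PSPACE$, $\EXP{t}$
  or $\NEXP{t}$, according to the rule in Definition~\ref{def:kind}
  (Theorems~\ref{thm:heavy} and~\ref{thm:light}).
\end{enumerate}
Here are some instances. Formulae may have free (program) variables, so a leading
$\exists^*$ is always implicit.
\[
\begin{array}{l@{\qquad}l}
\hline
\text{prefix class} & \text{complete for}\\
\hline
\forall^*\ \text{\cite{EIP}},\quad \forall\exists^*,\quad \text{any fixed prefix} & \PSPACE\\
\forall^*\exists,\quad \forall\exists^*\forall & \EXP{2}\\
\forall\forall\exists^*,\quad \forall^*\exists^* & \NEXP{2}\\
\forall\exists\forall^*,\quad \forall^*\exists\forall^*,\quad \forall\exists^*\forall^* & \EXP{3}\\
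\forall\forall\exists\exists\forall^*,\quad \forall^*\exists^*\forall^*,\quad
\forall^*\exists\forall\exists^* & \NEXP{3}\\
\hline
\end{array}
\]
Thus alternation alone does not determine the complexity. Roughly speaking, a
block with a single quantifier costs half an exponential, and the quantifiers
after the last unbounded block add no exponential beyond the second.

The proofs use several known tools. Separating connectives are eliminated by the
test formulae of \cite{EIPa}, and infinite universes by a lemma of \cite{EIP}.
The upper bounds use tree automata \cite{TW68}, the two-pass evaluation of unary
queries \cite{NS02,FGK03}, and a variant of Hanf's theorem \cite{Han65,FSV95}.
The lower bounds use nested counters in the manner of Stockmeyer \cite{Sto74};
see also \cite{BGG97,FG04}. Two further ingredients are needed to make the bounds
meet. One is a compression of models, which avoids the last complementation of
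automata. The other is an encoding of unary predicates in a bare heap that does
not leave the given prefix class.

\section{Preliminaries}

Let $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. A quantity is
\emph{$j$-exponential} if it is at most $\exp_j(n^{O(1)})$. For $j\geq1$, this
property is preserved by products and by polynomial powers.

\subsection{First Order Logic and Prefix Classes}

Our first-order ($\FO$) formulae use equality, unary predicates and one total
unary function. A \emph{pattern} is a word $w$ over
$\{\exists,\forall,\exists^*,\forall^*\}$. A quantifier prefix \emph{matches} $w$
if it lies in the regular language denoted by $w$. It \emph{belongs to} $w$ if it
is a subsequence of a matching prefix. Dummy quantifiers turn the second
situation into the first. The pattern is always fixed, and hidden constants may
depend on it.

If a prefix has $c$ universal quantifiers, then a conjunct
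$\forall x_1\dots\forall x_c\,\theta$, with $\theta$ quantifier-free, can be added
to the formula by reusing these quantifiers. If the pattern ends with
$\exists^*$, then $\theta$ may also be existential. We call this \emph{merging}.

To each word $\pi$ over $\{\exists,\forall\}$ we assign two numbers, by
$e(\varepsilon)=a(\varepsilon)=0$ and
\begin{align*}
e(\exists\pi)&=e(\pi), & a(\exists\pi)&=\min(e(\pi),a(\pi))+1,\\
a(\forall\pi)&=a(\pi), & e(\forall\pi)&=\min(e(\pi),a(\pi))+1.
\end{align*}
By induction $|e(\pi)-a(\pi)|\leq1$. Hence neither number decreases when a letter
is prepended, and
\begin{equation}\label{eq:rank}
e(\exists\pi)\leq a(\exists\pi),\qquad a(\exists\exists\pi)=e(\pi)+1,
\qquad\text{and dually for }\forall.
\end{equation}

\begin{definition}\label{def:kind}
Delete the leading existential letters of a pattern $w$ and write the rest as
$uv$, where $v$ is its longest suffix without stars. Then $w$ is \emph{light} if
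\begin{enumerate}
\item[(i)] $u$ is empty, or
\item[(ii)] $uv$ has only universal letters, or
\item[(iii)] $uv$ is a single $\forall$ followed by existential letters.
\end{enumerate}
Otherwise $w$ is \emph{heavy}. In that case, obtain $\bar u$ from $u$ by replacing
each $Q^*$ with $QQ$, and write $\bar u=\forall^p\chi$ with $p$ maximal. The
\emph{height} of $w$ is $t=e(\chi)+2$. We call $w$ \emph{nondeterministic} if
$p\geq2$ and $a(\chi)>e(\chi)$, and \emph{deterministic} otherwise.
\end{definition}
The symbols $u,v,\bar u,p,\chi,t$ keep this meaning throughout.

\subsection{Separation Logic}

Formulae of $\SL$ are built from $\top$, $\bot$, $\emp$, $x\approx y$ and
$x\mapsto y$ by boolean connectives, $*$, $\wand$ and quantifiers. A
\emph{structure} consists of a countable universe $U$ of \emph{locations}, values
for the free variables, and a \emph{heap}, which is a partial map
$h:U\rightharpoonup U$ with finite domain. The atom $\emp$ says that $h$ is
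empty, and $x\mapsto y$ that $h$ is the single pair $(x,y)$. The formula
$\phi*\psi$ holds if $h$ splits into two heaps with disjoint domains that satisfy
$\phi$ and $\psi$. The formula $\phi\wand\psi$ holds if $h\cup h'$ satisfies
$\psi$ whenever $h'$ satisfies $\phi$ and has domain disjoint from $\dom(h)$.
\emph{Finite} and \emph{infinite satisfiability} ask for a model with $U$ finite
and infinite, respectively.

Let $\PRE_w$ be the set of prenex $\SL$ formulae whose prefix belongs to $w$.
Free variables are allowed, so for satisfiability $\PRE_w$ amounts to the
sentences with prefix in $\exists^*w$.

We view a structure as a graph with edges $\ell\to h(\ell)$. Distances, degrees
and components refer to the underlying undirected graph. Isomorphisms of induced
substructures must preserve membership in $\dom(h)$ and the values of variables.

\subsection{Test Formulae}

The \emph{basic atoms} are $x\approx y$, $x\pto y$ and $\alloc(x)$. The last two
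abbreviate $x\mapsto y*\top$ and $x\mapsto x\wand\bot$; they mean $h(x)=y$ and
$x\in\dom(h)$. The \emph{test formulae} are the basic atoms and the cardinality
constraints $|h|\geq i$, $|U|\geq i$ and $|h|\geq|U|-i$, with $i$ in unary. We use
three known facts.
\begin{description}
\item[(F1)] Over finite structures, and also over infinite ones, a
  quantifier-free formula is equivalent to a disjunction of conjunctions of test
  formulae and their negations. Each conjunction has polynomial size, and whether
  a given conjunction occurs is decidable in $\PSPACE$ \cite{EIPa}.
\item[(F2)] A prenex sentence with $m$ quantifiers, whose matrix is a boolean
  combination of basic atoms, has an infinite model iff it has a finite model with
  at least $m$ locations outside the domain and the image of $h$ \cite{EIP}.
\item[(F3)] Finite and infinite satisfiability are $\PSPACE$-hard for
  quantifier-free formulae, and are in $\PSPACE$ for the prefix class
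  $\exists^*\forall^*$ \cite{CYO01,EIP}.
\end{description}

A \emph{basic formula} of size $n\geq2$ is a prenex formula with at most $n$
variables, free or bound, whose matrix is a boolean function of the basic atoms.
This function has a description of length at most $n$, from which it can be
evaluated in polynomial space.

\begin{lemma}\label{lem:basic}
Suppose that $w$ has a universal letter. From $\phi\in\PRE_w$ one can compute in
polynomial time a list of basic formulae with prefix matching $uv$, such that
$\phi$ is finitely satisfiable iff one of them has a finite model. The same holds
for infinite satisfiability of $\phi$.
\end{lemma}
\begin{proof}
Make the leading existential variables free. Let $N$ be a polynomial bound that
exceeds the numbers occurring in (F1). On finite structures, the values
$\min(|\dom(h)|,N)$ and $\min(|U\setminus\dom(h)|,N)$ determine all cardinality
constraints. Each choice of these values is expressible with at most $2N$ new
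free variables and one universal quantifier, which we merge. On infinite
structures only the first value matters. We express it in the same way and apply
(F2) to the existential closure. The condition in (F2) is again expressible with
new free variables and one universal quantifier. \qed
\end{proof}

\section{The Heavy Fragments are in $\EXP{t}$ or $\NEXP{t}$}

In this section structures are finite, and $\phi$ is a basic formula of size $n$
whose prefix matches $uv$. A \emph{tail} of $\phi$ is obtained by deleting some
initial quantifiers. The variables of these quantifiers count as free in the
tail.

\subsection{From Formulae to Tree Automata}

Write $\equiv_c$ for equivalence with respect to first-order formulae of
quantifier rank $c$ over equality, the edge relation and some distinguished
locations. The set $W$ in the next proof is borrowed from \cite{EIP}.

\begin{lemma}\label{lem:small}
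Fix $c\geq1$. Every structure with at most $n$ distinguished locations is
$\equiv_c$-equivalent to one with $O(n^2)$ locations.
\end{lemma}
\begin{proof}
Call a location reachable if a directed path leads to it from a distinguished
one. Let $W$ consist of the distinguished locations and those with two reachable
predecessors. Adding the paths from the distinguished locations one at a time
creates at most one location of the second kind per path. So $|W|\leq2n$.

A component of $U\setminus W$ has at most one edge to $W$, since it is connected
and $h$ is a function. It also has at most one edge from $W$: the paths continuing
two such edges would meet in the component, at a location with two reachable
predecessors. Group the components by their entry and exit points in $W$, either
of which may be absent. This gives $O(n^2)$ pieces with at most two attachment
points each. Such pieces fall into a bounded number of $\equiv_c$-classes, and we
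replace each by a smallest equivalent piece. Equivalence preserves which
attachment points have an outgoing edge, so the result is again a heap. Duplicator
wins the $c$-round Ehrenfeucht--Fra\"{\i}ss\'e game by playing in each piece
separately. \qed
\end{proof}

We encode structures by binary terms. In an acyclic component, the \emph{root} is
the unallocated location. In a component with a cycle, choose a root on the cycle,
mark its successor as the \emph{target}, and erase the edge between them. Make all
roots children of a dummy node. The label of a node records whether it is the
dummy, whether it is a target, and which variables denote it. A tree with root
label $\lambda$ and child subtrees $T_1,\dots,T_m$ is written, as usual,
$(\cdots(\lambda\mathbin{@}T_1)\cdots)\mathbin{@}T_m$. The resulting term is a
\emph{code} of the structure. Its non-dummy leaves are the locations.

Codes are recognized by a deterministic bottom-up tree automaton with $2^{O(n)}$
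states. An \emph{automaton for} a tail $\psi$ is a nondeterministic bottom-up tree
automaton that accepts a code iff the encoded structure satisfies $\psi$.

\begin{lemma}\label{lem:suffix}
If the prefix of a tail $\psi$ is a suffix of $v$, then $\psi$ and $\neg\psi$ have
automata of $1$-exponential size, computable in $2$-exponential time.
\end{lemma}
\begin{proof}
A subterm of a code describes a part of the structure. Distinguish in this part
the values of variables. If the subterm does not contain the dummy, distinguish
also its top node and its target, if any. The rest of the structure is attached
only at distinguished locations. Let $c=|v|+1$, where the extra quantifier defines
$\alloc$. Two subterms that agree on the presence of the dummy and describe
$\equiv_c$-equivalent parts can be exchanged without affecting $\psi$. By
Lemma~\ref{lem:small}, the minimal deterministic automaton accepting exactly the
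codes of models of $\psi$ is $1$-exponential.

For the matrix, such an automaton stores the equalities, edges and allocation
status of the distinguished locations. For each of the at most $|v|$ quantifiers,
we project, determinize, complement as necessary, intersect with the set of codes,
and minimize. Each step takes $2$-exponential time and returns a $1$-exponential
automaton. \qed
\end{proof}

The next construction is the two-pass evaluation of a unary query
\cite{NS02,FGK03}. What matters here is that it works from either polarity.

\begin{lemma}\label{lem:single}
From an automaton with $S$ states for $\psi$, or for $\neg\psi$, one can build an
automaton with $4^S$ states for $\forall y\,\psi$.
\end{lemma}
\begin{proof}
Take a code in which $y$ is not marked. At each position, let $X$ be the set of
states reachable on the subterm, and $Y$ the set of states from which the
surrounding context can be accepted. The sets $X$ are determined bottom-up. At the
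top, $Y$ is the set of final states. Elsewhere it is determined by the set $Y$ of
the parent and the set $X$ of the sibling. So an automaton with states $(X,Y)$ can
guess and verify these sets. Marking a leaf with $y$ gives an accepted code iff
the marked label admits a state in the set $Y$ of that leaf. The new automaton
checks that this holds at every non-dummy leaf or, in the case of $\neg\psi$, at
none. \qed
\end{proof}

\begin{proposition}\label{prop:aut}
Let the prefix of a tail $\psi$ match $u'v$, where $u'$ is a suffix of $u$, and
let $\pi$ be the corresponding suffix of $\bar u$. Then $\psi$ has an
$(e(\pi)+1)$-exponential automaton and $\neg\psi$ has an $(a(\pi)+1)$-exponential
automaton. Each is computable in time polynomial in its size bound, plus
$2$-exponential time.
\end{proposition}
\begin{proof}
We use induction on $u'$, starting from Lemma~\ref{lem:suffix}. By duality,
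suppose that the first letter is existential. The automaton for $\psi$ is obtained
by projection, at the cost of a factor $2^n$. If the letter is $\exists^*$, we
complement this automaton to get one for $\neg\psi$, in agreement with
\eqref{eq:rank}. If the letter is $\exists$, then $\neg\psi$ has the form
$\forall y\,\neg\psi'$. We apply Lemma~\ref{lem:single} to whichever of the
automata for $\psi'$ and $\neg\psi'$ has the smaller bound. \qed
\end{proof}

\subsection{Compressing Models}

For nondeterministic patterns, Proposition~\ref{prop:aut} gives only a
$(t+1)$-exponential automaton for $\phi$. We shall guess a compressed model
instead. The first step is to bound its degree.

\begin{lemma}\label{lem:degree}
In a smallest model of $\phi$, the degree and the number of components are
$(t-1)$-exponential.
\end{lemma}
\begin{proof}
Write $\phi=\forall\mathbf{x}\,\psi_q$, where $\mathbf{x}$ corresponds to the
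leading universal letters of $u$. Let $\psi_0$ be the matrix and
$\psi_i=Q_iy_i\,\psi_{i-1}$. Take an automaton $\mathfrak{A}_i$ for $\psi_{i-1}$ if
$Q_i=\exists$, and for $\neg\psi_{i-1}$ otherwise. By Proposition~\ref{prop:aut},
monotonicity and \eqref{eq:rank}, all these automata can be chosen
$(e(\chi)+1)$-exponential, that is, $(t-1)$-exponential.

Fix a node $\nu$, possibly the dummy, in the tree encoding a smallest model. Let
$T_1,\dots,T_m$ be its child subtrees, without the marks of variables. If $\nu$ is
not the dummy, omit from this list the subtree containing a target, if there is
one. For $I\subseteq[1,m]$, an \emph{$I$-variant} is obtained by replacing the
subtrees $T_j$, $j\notin I$, by any finite collection of copies of such subtrees.
We construct sets $\emptyset=I_0\subseteq\dots\subseteq I_q$ with the following
property.
\begin{quote}
$(*_i)$ In any $I_i$-variant, with any values of the variables, adding below $\nu$
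a copy of some $T_j$, $j\notin I_i$, does not change the truth of $\psi_i$.
\end{quote}
Property $(*_0)$ is clear. Say that $j$ \emph{offers} a state of $\mathfrak{A}_i$
if this state is reachable on $T_j$ with some location marked $y_i$. To obtain
$I_i$, add to $I_{i-1}$, for each state, $n$ indices outside $I_{i-1}$ that offer
it, or all of them if there are fewer.

We prove $(*_i)$ for $Q_i=\exists$; the other case follows by negation. Let $\B'$
be an $I_i$-variant $\B$ with an added copy $T$ of $T_j$, where $j\notin I_i$. By
$(*_{i-1})$, a location of $\B$ is a witness for $y_i$ in $\B$ iff it is one in
$\B'$. Suppose now that $\B'$ has a witness in $T$, and consider the state at $T$
in an accepting run. As $j\notin I_i$, this state is offered by $n$ indices in
$I_i\setminus I_{i-1}$. For one of them, say $j'$, the subtree $T_{j'}$ contains
the value of no variable. Replace $T$ by a marked copy of $T_{j'}$ that reaches the
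same state. Then $\psi_{i-1}$ still holds, and by $(*_{i-1})$ it holds after we
delete the original $T_{j'}$. The result is isomorphic to $\B$ with a witness for
$y_i$. This proves $(*_i)$.

If $m>|I_q|+n$, then some $T_j$ with $j\notin I_q$ contains the value of no free
variable of $\phi$. By $(*_q)$, deleting it gives a smaller model. Hence
$m\leq|I_q|+n$, which is $(t-1)$-exponential. \qed
\end{proof}

The \emph{$r$-type} of a location is the isomorphism type of its ball of radius
$r$, with the centre distinguished. Write $\A\sim_{r,M}\B$ if each $r$-type occurs
equally often in $\A$ and $\B$, or at least $M$ times in both. The usual form of
Hanf's theorem \cite{FSV95} has a radius exponential in the number of quantifiers.
That is too large when $t=2$, so we prove a version for quantifier blocks.

\begin{lemma}\label{lem:hanf}
Fix $k$ and let $d\geq2$. There are $R=n^{O(1)}$ and $M=d^{n^{O(1)}}$ such that
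structures $\A\sim_{R,M}\B$ of degree at most $d$ satisfy the same basic formulae
with $n$ variables and $k$ quantifier blocks.
\end{lemma}
\begin{proof}
The relation $\sim_{1,1}$ preserves basic atoms. Given $r,M\geq1$, put
\[s=n(4r+1),\qquad R=20n^2s,\qquad M'=M+n^2d^{R+1}.\]
Assume $\A\sim_{R,M'}\B$, and let $\mathbf{c}$ be a tuple of at most $n$ locations
of $\A$. We find a tuple $\mathbf{c}'$ in $\B$ with an isomorphic
$2r$-neighbourhood. The isomorphism matches the locations within distance $r$ of
the tuples and preserves their $r$-types, both with and without the tuples marked.
There are at most $M'-M$ such locations, and marking does not affect the other
ones. Hence $(\A,\mathbf{c})\sim_{r,M}(\B,\mathbf{c}')$, and the lemma follows by
$k$ iterations.

Split $\mathbf{c}$ into \emph{clusters}, the classes generated by the relation of
being at distance at most $4r+1$. Choose a centre in each. The
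$2r$-neighbourhoods of different clusters are disjoint and non-adjacent, and each
lies in the $s$-ball of its centre. Call a cluster \emph{common} if the $s$-type
of its centre has $n$ occurrences in $\B$ at pairwise distance more than $4s+2$.
Let $Z_\A$ and $Z_\B$ be the sets of all locations that have the $s$-type of the
centre of some uncommon cluster.

The set $Z_\B$ is covered by at most $n^2$ balls of radius $4s+2$. So $|Z_\B|<M'$,
and some bijection $Z_\A\to Z_\B$ preserves $R$-types. Split each of the two sets
into \emph{groups}, the classes generated by distance at most $2s+1$. By the
covering, a group in $\B$ has diameter at most $n^2(10s+5)\leq R-3s-1$. Thus the
$R$-type of any member determines the group and its $s$-neighbourhood up to
isomorphism. This also applies in $\A$, where the same $R$-types occur. Counting
members, we see that each isomorphism type of a group with its $s$-neighbourhood
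occurs equally often on both sides. The $s$-neighbourhoods of different groups are
disjoint and non-adjacent. Therefore some isomorphism between the
$s$-neighbourhoods of $Z_\A$ and $Z_\B$ maps $Z_\A$ onto $Z_\B$. We use it to
transfer the uncommon clusters.

We then transfer the common clusters one by one. Each centre already placed is
within distance $2s+1$ of at most one of the $n$ available occurrences. So one
occurrence is farther than $2s+1$ from all these centres, and we copy the cluster
into its $s$-ball. \qed
\end{proof}

\begin{lemma}\label{lem:dag}
If $\phi$ has a finite model, then some code of a model of $\phi$ has
$t$-exponentially many distinct subterms.
\end{lemma}
\begin{proof}
Take a code of a smallest model, let $d$ be the bound of Lemma~\ref{lem:degree},
and take $R,M$ from Lemma~\ref{lem:hanf}. Colour each location by its $R$-type.
The number $S$ of colours is at most $2^{d^{n^{O(1)}}}$, hence $t$-exponential. Let
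$K$ contain $M$ locations of each colour, or all of them if there are fewer, and
every location within distance $2R+1$ of a root or a target. Then $|K|$ is
$t$-exponential, and $K$ contains the values of the free variables.

Let $x,y\notin K$ have the same colour. A \emph{graft} replaces the subtree at $x$
by the coloured subtree at $y$. We allow it in two cases:
\begin{enumerate}
\item[(a)] neither subtree meets $K$;
\item[(b)] $y$ is a descendant of $x$, and both subtrees contain the same elements
  of $K$.
\end{enumerate}
A graft neither deletes nor duplicates an element of $K$. We claim that colours
remain the true $R$-types. No edge at a location within distance $2R$ of a root or
target changes, so locations within distance $R$ of one keep their balls. The
$R$-ball of any other location is a ball of the forest. The balls of $x$ and $y$
agree both inside and outside their respective subtrees, so such a location also
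keeps its type. Thus any sequence of grafts gives a structure that is
$\sim_{R,M}$-equivalent to the original one, and hence a model.

Among the codes obtainable in this way, annotated with colours and with $K$ and
written as words, choose the least in the length-lexicographic order. By (a), two
subtrees that avoid $K$ and have the same colour at the top are the same term.
Now consider the nodes whose subtree meets $K$. The intersections of these
subtrees with $K$ form a laminar family of fewer than $2|K|$ sets. The nodes with
a given intersection form a chain, and by (b) those outside $K$ have distinct
colours. So there are $O(S|K|)$ distinct subtrees in all, and each contributes at
most $d+1$ subterms. \qed
\end{proof}

\begin{theorem}\label{thm:upper}
Let $w$ be heavy, of height $t$. Finite and infinite satisfiability for $\PRE_w$
are in $\NEXP{t}$. If $w$ is deterministic, they are in $\EXP{t}$.
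\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:basic}. Since $a(\bar u)=a(\chi)\leq t-1$,
Proposition~\ref{prop:aut} gives a $t$-exponential automaton for $\neg\phi$. Guess
the term of Lemma~\ref{lem:dag} as a directed acyclic graph and check that it is a
code. Compute the set of reachable states at each vertex, and accept if no final
state is reachable at the top.

If $w$ is deterministic, then $p=1$ or $a(\chi)=e(\chi)$. In both cases
$e(\bar u)=t-1$. So $\phi$ itself has a $t$-exponential automaton. We intersect it
with the set of codes and test emptiness. \qed
\end{proof}

\section{The Bounds for Heavy Fragments are Tight}

We first prove lower bounds for finite satisfiability in $\FO$, with unary
predicates and a function $f$. We then remove the predicates and pass to $\SL$. In
this section, the \emph{children} of an element are its preimages under the
function. Data from a set of polynomial size are attached to elements by means of
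unary predicates.

\subsection{Counting with a Given Prefix}

Conjuncts cannot in general share a single existential quantifier. The following
lemma gets around this.

\begin{lemma}\label{lem:conj}
Let $\phi_0,\dots,\phi_{m-1}$ be $\FO$ sentences whose prefixes are subsequences
of $\bar u$. One can compute in polynomial time a sentence with prefix $\bar u$
that is finitely satisfiable iff $\bigwedge_i\phi_i$ is.
\end{lemma}
\begin{proof}
Give all $\phi_i$ the prefix $\bar u$ and the same variables, the first being $x$.
Require that new predicates $C_0,\dots,C_{m-1}$ partition the universe and that
$f$ maps $C_i$ into $C_{i-1\bmod m}$. This is a quantifier-free condition on $x$.
The set $D=f^{m-1}(C_{m-1})$ is then nonempty and closed under $f^m$.

In the matrix of $\phi_i$, replace $f$ by $f^m$, the variable $x$ by $f^i(x)$, and
each other variable $y$ by $f^{m-1}(y)$. Relativize these other variables to
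$C_{m-1}$, and call the resulting matrix $\mu_i$. The new sentence has as its
matrix the condition on $x$ together with $\bigwedge_i(C_i(x)\to\mu_i)$. Each $x$
activates exactly one $\mu_i$, and $D\subseteq f^i(C_i)$. So in any model
$(D,f^m)$ satisfies every $\phi_i$. Conversely, a model of all $\phi_i$ gives a
model of the new sentence when each edge is subdivided into $m$ edges. \qed
\end{proof}

Let $\tilde\pi$ be the word $\pi$ with $\exists$ and $\forall$ exchanged. Define
\[\E_0=\{\varepsilon\},\qquad
\E_{j+1}=\{\forall\exists\pi,\ \forall\forall\tilde\pi\mid\pi\in\E_j\}.\]
These will be the prefixes that can compare two counters of level $j$.

\begin{lemma}\label{lem:words}
Suppose that $\chi$ is nonempty, and let $k=e(\chi)$. In each of the following
cases, $\bar u$ has a subsequence of the given form with $\pi\in\E_j$:
\begin{enumerate}
\item[(a)] $\forall\exists\pi$, if $j\leq k$;
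\item[(b)] $\forall\forall\tilde\pi$, if $j<k$;
\item[(c)] $\forall\forall\tilde\pi$, if $j\leq k+1$ and $w$ is nondeterministic.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho$ be a word ending with two equal letters. We claim that $\rho$ contains
a word of $\E_j$ as a subsequence if $e(\rho)\geq j$, and the dual of one if
$a(\rho)\geq j$. We use induction on $\rho$, and by duality treat only $e$, with
$j\geq1$. If $\rho=\exists\rho'$, apply the hypothesis to $\rho'$. If
$\rho=\forall Q\rho'$, then $\forall Q\in\E_1$ settles $j=1$. For $j\geq2$ we have
$e(\rho')\geq j-1$ if $Q=\exists$, and $a(\rho')\geq j-1$ if $Q=\forall$, and we
apply the hypothesis to $\rho'$. In each application, $\rho'$ contains a letter
different from the one preceding it, so it still ends with two equal letters.

The claim for $\chi$, which starts with $\exists$, gives (a) and (c). For (b),
write $\chi=\exists^i\forall\rho$. Then $a(\rho)\geq k-1$. The case $j=0$ is
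immediate, and for $j\geq1$ the claim applies to $\rho$. \qed
\end{proof}

Let $N_j=\exp_{j+1}(n)$. We use disjoint predicates $L_0,L_1,\dots$, and give each
element of $L_j$ a \emph{value} modulo $N_j$. On $L_0$ the value is given by $n$
predicates. The \emph{digits} of $s\in L_{j+1}$ are its children in $L_j$. A digit
of value $i$ holds bit $i$ of the value of $s$ in a predicate $V$. It holds in a
predicate $K$ the carry into position $i$ that arises when $1$ is added. A
predicate $Z$ marks the value zero.

For each $\pi\in\E_j$ we define formulae $\Eq_j(s,s')$ and $\Succ_j(s,s')$ with
prefix $\pi$. They state that the value of $s'$ equals that of $s$, or exceeds it
by one modulo $N_j$. For $j=0$ they are quantifier-free. Let $D(y,s)$ abbreviate
$L_j(y)\wedge f(y)\approx s$. For a quantifier-free condition $\beta(y,y')$ on
bits and carries, consider the \emph{comparisons}
\begin{align*}
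&\forall y\forall y'\ \big(D(y,s)\wedge D(y',s')\wedge\Eq_j(y,y')\to\beta\big),\\
&\forall y\exists y'\ \big(D(y,s)\to D(y',s')\wedge\Eq_j(y,y')\wedge\beta\big).
\end{align*}
Their prenex forms have prefixes $\forall\forall\tilde\pi$ and
$\forall\exists\pi$. We obtain $\Eq_{j+1}$ by taking $V(y')\leftrightarrow V(y)$
for $\beta$, and $\Succ_{j+1}$ by taking
$V(y')\leftrightarrow(V(y)\oplus K(y))$.

The \emph{counter axioms up to level $J$} state that the $L_j$ are disjoint and
that $Z$ is correct on $L_0$. They also state, for $j<J$ and $s\in L_{j+1}$:
\begin{description}
\item[(C1)] $s$ has a digit, and $Z(s)$ holds iff no digit of $s$ satisfies $V$.
\item[(C2)] For each digit $y$ of $s$ there is a digit $y'$ of $s$ with
  $\Succ_j(y,y')$ and $K(y')\leftrightarrow(Z(y')\vee(K(y)\wedge V(y)))$.
\item[(C3)] Digits $y,y'$ of $s$ with $\Eq_j(y,y')$ agree on $V$ and $K$.
\end{description}
Axiom (C1) is a conjunction of $\forall\exists$ sentences. Writing $f(y)$ for $s$,
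we can give (C2) the prefix $\forall\exists\pi$ and (C3) the prefix
$\forall\forall\tilde\pi$, each with any $\pi\in\E_j$.

By induction on $j$, in a model of these axioms each $s\in L_{j+1}$ has digits of
all values, with well-defined bits and correct carries. Both comparisons then say
that $\beta$ holds at every position. So all versions of $\Eq_{j+1}$ and
$\Succ_{j+1}$ have the intended meaning. Conversely, every value is represented by
a finite tree that satisfies the axioms, with one digit per position.

\begin{proposition}\label{prop:fo}
Suppose that $\chi$ is nonempty. Finite satisfiability of $\FO$ sentences with
prefix $\bar u$ is $\EXP{t}$-hard. If $w$ is nondeterministic, it is
$\NEXP{t}$-hard.
\end{proposition}
\begin{proof}
Let $k=e(\chi)=t-2$. By Lemma~\ref{lem:conj}, we may use any conjunction of
sentences whose prefixes are supplied by Lemma~\ref{lem:words}.

\smallskip\noindent\emph{First claim.}
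By \cite{CKS81}, it is $\EXP{t}$-hard to decide, given an alternating machine and
$n$ in unary, whether the machine accepts on a blank cyclic tape of $N_k$ cells.
A configuration is a word in which exactly one letter carries a state. States are
existential, universal, accepting or rejecting. A non-halting configuration $c$
has a $b$-successor for each $b\in\{0,1\}$, with letters
$\delta_b(c_{i-1},c_i,c_{i+1})$. The initial configuration is blank except at
position $0$. Acceptance means that a finite accepting tree exists.

We use a predicate $\Conf$ disjoint from the $L_j$. Each $s\in\Conf$ carries a
flag $\Init$, a state $q(s)$, a choice bit and a direction bit. Its \emph{cells}
are its children in $L_k$. A cell carries a letter and a triple of letters. To the
counter axioms up to level $k$ we add the following, where $s$ ranges over
$\Conf$.
\begin{description}
\item[(D1)] Some element of $\Conf$ satisfies $\Init$.
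\item[(D2)] The state $q(s)$ is not rejecting, and the letter of some cell of $s$
  carries it.
\item[(D3)] If $q(s)$ is universal, or is existential with choice bit $b$, then
  $s$ has a child in $\Conf\setminus\Init$ with direction $b$.
\item[(D4)] If $\Init(s)$, each cell of $s$ has the initial letter for its value.
\item[(D5)] Suppose that $\neg\Init(s)$, that $s$ has direction $b$, and that $y$
  is a cell of $s$ with value $i$ and triple $(\gamma_{-1},\gamma_0,\gamma_1)$.
  Then $y$ has the letter $\delta_b(\gamma_{-1},\gamma_0,\gamma_1)$. Moreover, for
  each $r\in\{-1,0,1\}$, some $y'\in L_k$ with $f(y')\approx f^2(y)$ has value
  $i+r$ and letter $\gamma_r$.
\end{description}
Axiom (D4) is universal, thanks to $Z$. Axiom (D5) consists of three sentences
with prefix $\forall\exists\pi$, $\pi\in\E_k$. The others are conjunctions of
$\forall\exists$ sentences.

An accepting tree gives a finite model, with $f$ fixing the root. Conversely, in a
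finite model, start from a witness $s_0$ of (D1) and follow witnesses of (D3).
Along a branch $s_0,s_1,\dots$ we have $f(s_{i+1})=s_i$, and only $s_0$ satisfies
$\Init$. An equality $s_i=s_j$ with $i<j$ would give $s_0=s_{j-i}$, so all branches
are finite. By (D4), (D5) and induction, every cell of $s_i$ has the correct letter
of the corresponding configuration. By (D2), $q(s_i)$ is the correct state. So we
have an accepting tree.

\smallskip\noindent\emph{Second claim.}
Let $J=k+1$, so that $N_J=\exp_t(n)$. It is $\NEXP{t}$-hard to decide whether a
domino system tiles the torus of side $N_J$ so that the first row begins with a
given word $d_0\dots d_{m-1}$, $m\leq n$ \cite[Theorem~6.1.2]{BGG97}. Take the
counter axioms up to level $J$. With a second copy of the bits, carries and zero
flag at the top level, each $s\in L_J$ holds two values $X(s),Y(s)$. It also
carries a tile. We require the following, for $s,s'\in L_J$.
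\begin{description}
\item[(T1)] $L_J$ is nonempty and closed under $f$. If $X(s)=Y(s)=0$, then
  $f^i(s)$ has the tile $d_i$ for each $i<m$.
\item[(T2)] $X(f(s))=X(s)+1$. Further, $Y(f(s))$ is $Y(s)+1$ if $X(f(s))=0$, and
  is $Y(s)$ otherwise.
\item[(T3)] If the pair of $s'$ is the right or the upper neighbour of the pair of
  $s$, their tiles satisfy the corresponding constraint.
\end{description}
Axiom (T2) is one comparison of the first form, with $f(y)$ for $s$ and $f^2(y)$
for $s'$. Its prefix is $\forall\forall\tilde\pi$ with $\pi\in\E_k$. Each half of
(T3) has one comparison as its premise, so its prefix is $\forall\forall\tilde\pi$
with $\pi\in\E_J$.

In a model, an orbit of $f$ in $L_J$ runs through all pairs. Reading $N_J^2$
consecutive elements, starting from the pair $(0,0)$, gives a tiling. Conversely,
a tiling gives a model in which $L_J$ is a single cycle. \qed
\end{proof}

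When $\chi$ is empty we use the following variant.

\begin{lemma}\label{lem:univ}
From an alternating machine as above, with $2^n$ cells, one can compute in
polynomial time a universal $\FO$ formula $\theta(z)$ with a predicate $P$ such
that:
\begin{enumerate}
\item[(a)] if the machine accepts, $\theta$ has a finite model in which each
  element of $P$ has exactly two children;
\item[(b)] if $\theta$ has a finite model in which each element of $P$ has at
  least two children, the machine accepts.
\end{enumerate}
\end{lemma}
\begin{proof}
The formula says that $z\in\Conf\cap\Init$, that $P(x)$ holds whenever one of
$x,f(x),\dots,f^n(x)$ is in $\Conf$, and that distinct children of an element of
$P$ differ on a side bit. In a model as in (b), the elements $x$ with
$f^{n+1}(x)=s\in\Conf$ then correspond bijectively, through the side bits along
their paths, to addresses in $\{0,1\}^{n+1}$. The addresses starting with $0$ are
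the $2^n$ cells of $s$, and the address $1b0\cdots0$ is its $b$-successor.

We add the following universal conditions. The state $q(s)$ is not rejecting, and
it equals every state carried by a cell of $s$. The cells of $z$ spell the initial
configuration. Each $b$-successor called for by (D3) is in $\Conf\setminus\Init$,
and its letters are obtained from those of $s$ by $\delta_b$. Now (b) follows as
in the previous proof, with $f^{n+1}$ in place of $f$. For (a), encode an accepting
tree and place a fixed point of $f$ above its root. \qed
\end{proof}

\subsection{Eliminating the Unary Predicates}

We now work with a total function $h$ and no predicates. A \emph{leaf} is an
element without children, and a \emph{fork} is one with at least two. A
\emph{junction} has at least two children that are not leaves. Distinct children
of the same element are \emph{siblings}.

Let $\A$ be a finite $\FO$ structure with predicates $P_1,\dots,P_m$, and put
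$L=8m+34$. We define a structure $\widehat\A$. Each $c\in\A$ gives a path
$(c,0)\to\dots\to(c,L-1)$, which continues to $(f(c),0)$. Starting at $(c,0)$, we
select positions on this path, separated by the successive gaps
\[3,3,3,3,3,3,\quad 2,3,3,\quad \beta_1,\ \dots,\ \beta_m,\quad 3,2,3.\]
Here $\beta_i$ is $3,2,3$ if $P_i(c)$ holds, and $2,3,3$ otherwise. The last gap
ends at $(f(c),0)$. Each selected position receives a new leaf as a child, and
$(c,0)$ receives a second one if $c$ has no child in $\A$. So the forks are exactly
the selected positions.

Let $\Main(g)$ say that, among $h^3(g),\dots,h^{17}(g)$, the forks are those with
exponents $3,6,9,12,15,17$. Let $\widehat P_i(g)$ say that $h^{18+8i}(g)$ is a
fork. The gap sequence $3,3,3,3,2$ starts only at the positions $(c,6)$. Hence, in
$\widehat\A$, $\Main$ holds exactly at the elements $(c,3)$, and $\widehat P_i$
holds at $(c,3)$ iff $P_i(c)$. Moreover, $\widehat\A$ satisfies the following for
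all $x$.
\begin{description}
\item[(A1)] $h(x)$ and $h^2(x)$ are not both forks.
\item[(A2)] One of $h^2(x),h^3(x),h^4(x)$ is a fork.
\item[(A3)] $\Main(x)\leftrightarrow\Main(h^L(x))$, and $\Main(h^i(x))$ holds for
  some $i\in[2,L+1]$.
\end{description}

Being a fork is an existential property. Under (A1) and (A2), for $i\geq3$, the
element $h^i(x)$ is a fork iff neither $h^{i-1}(x)$ nor $h^{i+1}(x)$ is one. So
under these two axioms, $\Main$, the $\widehat P_i$ and their negations have
\emph{both existential and universal definitions}, of polynomial size. We always
choose the definition whose quantifiers can be added to the last starred block of
$w$. It remains to enforce (A1) and (A2) with the quantifiers at hand.

When only two universal quantifiers are available, we cannot state (A1) directly.
We derive it from finiteness and the following two conditions.
\begin{description}
\item[(B1)] If $x$ is a leaf, then $h^2(x)$ and $h^5(x)$ are not forks, and
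  $h^7(x)$ is not a junction.
\item[(B2)] Every non-leaf child of a junction equals $h^2(g)$ for some fork $g$.
\end{description}

\begin{lemma}\label{lem:pairs}
Conditions (B1) and (B2) are expressible with prefix $\forall\forall\exists^*$.
They hold in every $\widehat\A$, and on finite structures they imply (A1).
\end{lemma}
\begin{proof}
Condition (B1) says, for all $x,y$: if $y$ is a sibling of $h(x)$ or of $h^4(x)$,
or $h(y)$ is a sibling of $h^6(x)$, then $x$ has a child. Condition (B2) says, for
all $x,y$: if $h(x)$ and $h(y)$ are siblings, then there are siblings $z,z'$ with
$h^3(z)=h(x)$.

In $\widehat\A$ the parent of a leaf is a fork. No two consecutive gaps equal $2$,
so forks along a path are never at distance $1$ or $4$. A junction has the form
$(c,0)$, and on each path entering it the nearest forks are at distances $3$, $5$
and $8$. This gives (B1) and (B2).

Now assume (B1) and (B2) in a finite structure. We show that each junction $g$
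equals $h^4(x)$ for some leaf $x$. We use induction on the number of elements that
lie on no cycle and from which $g$ is reachable. At most one child of $g$ is on a
cycle, so $g$ has a non-leaf child on no cycle. By (B2), below this child there is
a fork $g'$ with $h^3(g')=g$, and the induction hypothesis applies to $g'$. If
$g'$ were a junction, then $g$ would be $h^7(x)$ for a leaf $x$, contrary to (B1).
So $g'$ has a leaf child $x$, and $g=h^4(x)$.

Thus every fork is $h(x)$ or $h^4(x)$ for some leaf $x$. By (B1), its parent is
not a fork. \qed
\end{proof}

Call a prenex formula over $h$ \emph{$w$-admissible} if its prefix belongs to $w$
and each variable $y$ quantified after the last starred block occurs only in atoms
$y\approx\tau$ and $h(y)\approx\tau$, where the term $\tau$ contains no such
variable.

\begin{proposition}\label{prop:pure}
Let $w$ be heavy. Finite satisfiability of $w$-admissible formulae is
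$\EXP{t}$-hard. If $w$ is nondeterministic, it is $\NEXP{t}$-hard.
\end{proposition}
\begin{proof}
Suppose first that $\chi$ is nonempty. We reduce from Proposition~\ref{prop:fo}.
Let $\forall x\,\psi(x)$ be an $\FO$ sentence with prefix $\bar u$. In any model of
(A1)--(A3), the set
\[G=\{h^2(y)\mid\Main(h^2(y))\}\]
is nonempty and closed under $h^L$. With $h^L$ and the $\widehat P_i$ it forms an
$\FO$ structure, and for $\widehat\A$ this structure is isomorphic to $\A$.

In $\psi$, replace $f$ by $h^L$, each $P_i$ by $\widehat P_i$, the variable $x$ by
$h(x)$, and each bound variable $y$ by $h^2(y)$. Relativize $y$ to
$\Main(h^2(y))$, and add the premise $\Main(h(x))$. Call the result $\Phi(x)$. It
depends only on $h(x)$, and for $h(x)\in G$ it says that $G\models\psi(h(x))$.

It suffices to give an admissible sentence with two properties. It must hold in
$\widehat\A$ whenever $\A\models\forall x\,\psi$. Its finite models must satisfy
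(A1)--(A3), and in them each $g\in G$ must have a child that satisfies $\Phi$.

\smallskip\noindent\emph{Case 1: $u$ ends with $\exists^*$, and $\bar u$ has at
least two universal letters.} Merge (A2), (A3), (B1) and (B2) into
$\forall x\,\Phi(x)$, and apply Lemma~\ref{lem:pairs}.

\smallskip\noindent\emph{Case 2: $u$ ends with $\exists^*$, and $\bar u$ has one
universal letter.} Since $w$ is heavy, $v$ contains $\forall$. Merge (A2) and (A3)
into $\forall x\,\Phi(x)$. Add (A1) in the following form, with $y$ a new variable
of the starred block:
\[\forall x\exists y\forall z\ \Big(
\begin{array}[t]{@{}l}
(y\approx x\to z\text{ is not a sibling of }x)\ \wedge\\
(y\not\approx x\to z\text{ is not a sibling of }h(x))\Big).
\end{array}\]

\smallskip\noindent\emph{Case 3: $u$ ends with $\forall^*$.} Now (A1) and (A3) are
universal and can be merged, but (A2) may have to share an existential quantifier
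with $\Phi$. Let $\alpha(x,y)$ be a universal formula saying:
\begin{quote}
$y$ is a leaf and a sibling of $x$, $h(x)$ or $h^2(x)$; and if $\Main(h(x))$, then
$y$ is the only sibling of $x$.
\end{quote}
We use (A1), (A3) and
\[\forall x\ \big(\exists y\,\alpha(x,y)\ \vee\ (x\text{ is a leaf}\wedge\Phi(x))\big).\]
This has an admissible prenex form: identify $y$ with the first existential
variable of $\Phi$, and put the new universal variables in the last block. In
$\widehat\A$, every non-leaf satisfies the first disjunct. If
$\A\models\forall x\,\psi$, every leaf satisfies the second.

Conversely, in any model the non-leaves satisfy the first disjunct. This gives
(A2), so all the chosen definitions are correct. Let $g\in G$. By the definition
of $G$, it has a non-leaf child $s$. The first disjunct at $s$ shows that $g$ has
exactly one other child $x$, and that $x$ is a leaf. The first disjunct fails at
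$x$, because the only sibling of $x$ is not a leaf. Hence $\Phi(x)$ holds.

\smallskip\noindent\emph{Case 4: $\chi$ is empty.} Here $t=2$ and $w$ is
deterministic. Moreover, $u$ ends with $\forall^*$ and $v$ contains $\exists$. We
reduce from Lemma~\ref{lem:univ}, now with $G=\{g\mid\Main(g)\}$. Axioms (A1) and
(A3), the condition $\Main(z)$ and the translation of $\theta(z)$ to $G$ are
universal. Axiom (A2) has prefix $\forall\exists$.

Say that $x$ has \emph{depth} $i$ if $h^i(x)$ satisfies $\Main$ and $\widehat P$.
We add these $\forall^*\exists$ conditions.
\begin{itemize}
\item An element of depth $0$ has a child.
\item For $0<i<L$, an element of depth $i$ has a child or a sibling, and of any
  two siblings of depth $i$ at least one has a child.
\item If $y_1,y_2$ are children, possibly equal, of an element of depth $3$, then
  this element has a child different from both.
\end{itemize}
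They hold in $\widehat\A$ if $\A$ is as in Lemma~\ref{lem:univ}(a). Conversely,
they imply that a non-leaf of depth $i<L-1$ has a non-leaf child, and that one of
depth $3$ has two. So each element of $G$ satisfying $\widehat P$ has two preimages
under $h^L$. These lie in $G$ by (A3), and Lemma~\ref{lem:univ}(b) applies.

It remains to combine the conjuncts $\forall\mathbf{x}\exists y\,\mu_i$ into one.
Take new universal variables $r_i,r_i'$, and require $\mu_i$ when $i$ is the least
index with $r_i\approx r_i'$. This is equivalent to the conjunction if there are at
least two elements, which we ensure by adding $h(z)\not\approx z$. The resulting
formula is admissible. \qed
\end{proof}

\begin{theorem}\label{thm:heavy}
Let $w$ be heavy, of height $t$. Finite and infinite satisfiability for $\PRE_w$
are $\NEXP{t}$-complete if $w$ is nondeterministic, and $\EXP{t}$-complete if $w$
is deterministic.
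\end{theorem}
\begin{proof}
By Theorem~\ref{thm:upper} and Proposition~\ref{prop:pure}, it remains to translate
$w$-admissible formulae into $\PRE_w$. Relativize all variables to $\alloc$. Merge
the conjuncts $\neg\emp$ and $\forall x\forall y\,(x\pto y\to\alloc(y))$; this is
possible because every heavy pattern allows two universal quantifiers. The heap is
now a total function on the finite nonempty set $\dom(h)$.

For a variable $x$ that is free, or is quantified no later than the last starred
block, name the terms $h^i(x)$ by new variables $x_i$ of that block. Their defining
condition is $\alloc(x)\to(x\pto x_1\wedge x_1\pto x_2\wedge\cdots)$. We add it as
a conjunct if the block is existential, and as a premise if it is universal. The
remaining atoms $h(y)\approx\tau$ become points-to atoms.

The new formula says that $h$ is a total function on $\dom(h)\neq\emptyset$ and that
this structure satisfies the original formula. Unallocated locations play no role,
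so the reduction works for both finite and infinite universes. \qed
\end{proof}

\begin{corollary}\label{cor:alt}
For $k\geq2$, finite and infinite satisfiability of prenex $\SL$ sentences in
$\Pi_k$, and of those in $\Sigma_{k+1}$, are $\NEXP{k}$-complete.
\end{corollary}
\begin{proof}
Here $p=2$, and $\chi$ consists of $k-1$ alternating doubled letters, starting with
$\exists\exists$. By \eqref{eq:rank}, $e(\chi)=k-2$ and $a(\chi)=k-1$. So the
pattern is nondeterministic, of height $k$. The reductions for nonempty $\chi$
introduce no free variables. \qed
\end{proof}

\section{The Light Fragments are $\PSPACE$-complete}

Only the pattern $\forall\exists^*$ needs a new argument. With one universal
variable, the trees in a model can be completed to full trees. The rest of the
model can then be checked through a window of polynomial size.

\begin{lemma}\label{lem:one}
Finite satisfiability of basic formulae $\forall x\exists\mathbf{y}\,\mu$ is in
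$\PSPACE$.
\end{lemma}
\begin{proof}
The truth of $\mu$ depends only on the substructure induced by the values of its
at most $n$ variables. We simplify a finite model in four steps.

\smallskip\noindent\emph{Step 1: full trees.}
The \emph{core} $C$ of the model consists of the locations that are unallocated,
lie on a cycle, or are reachable from the value of a free variable. Call a
component of $C$ \emph{anonymous} if it contains no such value. It is then a cycle
or a single unallocated location.

The other locations form trees rooted in $C$. The root is the \emph{base} of each
location in its tree, including itself. Let the \emph{weight} $H(c)$ be the height
of the tree at $c$. On each anonymous cycle, raise all weights to their maximum.
Write $C[H]$ for $C$ with a full $n$-ary tree of height $H(c)$ at each $c$.

We claim that $C[H]$ is a model. With a sufficiently large arity in place of $n$,
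the original model is an induced substructure. Every location can be moved into it
by an automorphism, which permutes subtrees and rotates anonymous cycles. So every
location has witnesses. A tuple of at most $n$ locations uses at most $n$ child
subtrees of any node, so arity $n$ suffices.

\smallskip\noindent\emph{Step 2: small weights.}
The degree of $C[H]$ is $O(n)$. Take $R,M$ from Lemma~\ref{lem:hanf}, and truncate
all weights at $H_0=2R+1+\lceil\log_2M\rceil$, which is polynomial. Only locations
at depth more than $R$ in a truncated tree can be affected. Their $R$-types depend
only on their distance to the leaves, capped at $R$. Each of these types occurs at
least $n^{H_0-R}\geq M$ times, both before and after. So we still have a model.

\smallskip\noindent\emph{Step 3: few anonymous components.}
Replace each anonymous cycle longer than $2n$ by one of length $2n$ and the same
weight. This preserves the existence of witnesses. Indeed, a tuple has at most $n$
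bases on the old cycle, so some gap between consecutive bases is at least $2$.
Shrink all gaps of at least $2$ to $2$, and then stretch one of them to reach
length $2n$. The induced substructure is unchanged, and by symmetry $x$ can be put
at any location of the same depth. Next, keep at most $n$ anonymous components of
each length and weight. Polynomially many remain.

\smallskip\noindent\emph{Step 4: long paths.}
In the other components of $C$, let $W$ consist of the values of free variables,
the unallocated locations, and the locations with two predecessors in $C$. As in
Lemma~\ref{lem:small}, $|W|\leq3n$. The rest of these components consists of at
most $3n$ paths from $W$ to $W$.

Let $m_i$ be the largest weight on these paths at distance more than $in$ from $W$,
or $-1$ if there is no such location. This sequence is non-increasing, so
$m_i=m_{i+1}$ for some $i\leq H_0+1$. Call a location on the paths \emph{remote} if
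its distance from $W$ exceeds $(i+1)n$. If remote locations exist, add $n$
\emph{spare} cycles of length $2n$ and weight $m_i$. The non-remote part $F$ of the
resulting core has polynomial size.

Given values for all variables, the \emph{runs} are the components of the subgraph
of the core induced by their bases. Values based in different runs are neither
equal nor adjacent. We claim that every $x$ has witnesses such that no run, except
possibly that of $x$, contains a remote location.

A run that contains a remote location is a path of at most $n$ locations, all at
distance more than $in$ from $W$. Its weights are therefore at most $m_i$, and we
can move it, with the values based in it, to a spare cycle of its own. This proves
the claim for the old locations $x$. If $x$ is based on a spare cycle, choose a
remote location of weight $m_{i+1}=m_i$, and a location $x'$ in its tree at the
same depth as $x$. Take witnesses for $x'$ in the old model. Move the run of $x'$
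so that $x'$ goes to $x$, and treat the other runs as before. This proves the
claim.

\smallskip\noindent\emph{The algorithm.}
Guess and store $F$ with its weights, the endpoints of the remote paths, and the
weights of the first and last $n$ locations of each such path. Then guess the
weights along each path one at a time, keeping a window of $2n+1$ locations. For
every $x$, search for witnesses whose bases lie in $F$ or within distance $n$ of
the base of $x$. A location is described by its base and a tree address of
polynomial length, so the search takes polynomial space. If all searches succeed,
the guessed structure is a model. If a model exists, the claim shows that some
guess succeeds. Savitch's theorem completes the proof. \qed
\end{proof}

\begin{theorem}\label{thm:light}
If $w$ is light, finite and infinite satisfiability for $\PRE_w$ are
$\PSPACE$-complete.
\end{theorem}
\begin{proof}
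Hardness, and membership in case (ii) of Definition~\ref{def:kind}, are given by
(F3). In the other cases we apply Lemma~\ref{lem:basic}, after appending $\forall$
to $w$ if it has no universal letter. Case (iii) is then Lemma~\ref{lem:one}. In
case (i) the number of quantifiers is bounded. By Lemma~\ref{lem:small}, we can
guess a model of polynomial size and evaluate the formula in it. \qed
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:heavy} and~\ref{thm:light} give the exact complexity of $\PRE_w$
for every pattern $w$. In particular, the alternation hierarchy asked for in
\cite{EIP} jumps from $\PSPACE$ at $\Sigma_2$ to $\NEXP{2}$ at $\Pi_2$, and from
$\Pi_k$ to $\Pi_{k+1}$ it gains one exponential. The smallest heavy classes are
$\forall^*\exists$, $\forall\exists^*\forall$, $\forall\forall\exists^*$ and
$\forall\exists\forall^*$.

We have allowed program variables throughout, as is customary in Separation Logic.
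Among the lower bounds, only the one for $\PSPACE$ and Case~4 of
Proposition~\ref{prop:pure} use them. All the others hold for sentences.

\end{document}
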